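\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Images of $\mathcal{E}$-derivations without classification]{Images of locally finite $\mathcal{E}$-derivations of $K[x,y]$: a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia, Du and Tian showed that, over a field $K$ of characteristic zero, every locally finite $\mathcal{E}$-derivation of $K[x,y]$ has a Mathieu subspace as its image. We give a short, self-contained proof. It replaces their classification of locally finite endomorphisms by a single formula for the image, and it uses nothing about the automorphism group of the plane. The same argument applies to locally finite derivations.
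\end{abstract}
\maketitle

\section{Introduction}

Interest in images of derivations comes largely from the Jacobian problem. Let $K$ be a field of characteristic $0$. Van den Essen, Wright and Zhao~\cite{EWZ} restated the two-dimensional Jacobian conjecture as a property of the images of certain derivations of $K[x,y]$. The property in question is the following one, due to Zhao~\cite{Z10}.

\begin{definition}
A subspace $M$ of a commutative $K$-algebra $A$ is a Mathieu subspace if, whenever $f,g\in A$ and $f^m\in M$ for all $m\ge1$, we have $gf^m\in M$ for all large $m$.
\end{definition}

An $\mathcal{E}$-derivation of $A$ is a map $\delta=\id-\phi$, where $\phi$ is a $K$-algebra endomorphism of $A$. A linear map is locally finite if every vector lies in a finite dimensional invariant subspace. Thus $\delta$ is locally finite exactly when $\phi$ is. Zhao~\cite{Zopen} proposed the following.

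\begin{conjecture}[The LFED Conjecture]
If a derivation or an $\mathcal{E}$-derivation of a $K$-algebra is locally finite, then its image is a Mathieu subspace.
\end{conjecture}

The conjecture holds for derivations of $K[x,y]$~\cite{EWZ}, for diagonal $\mathcal{E}$-derivations of polynomial algebras~\cite{ESun}, and for linear derivations and $\mathcal{E}$-derivations in three variables~\cite{TDJ}. Other algebras are treated in~\cite{EZ,Zopen}. Jia, Du and Tian completed the case of $K[x,y]$ with the next theorem, which we prove again here.

\begin{theorem}[{\cite[Theorem 1.4]{JDT}}]\label{main}
For every field $K$ of characteristic $0$ and every locally finite $\mathcal{E}$-derivation $\delta$ of $K[x,y]$, the image $\IM\delta$ is a Mathieu subspace of $K[x,y]$.
\end{theorem}

The proof in~\cite{JDT}, the only earlier one that we know, reduces to $K=\mathbb{C}$ and sorts the endomorphisms $\phi$ into seven classes. This requires the triangularization of locally finite plane automorphisms~\cite{FM,Fur} and the Abhyankar--Moh theorem~\cite{AM}. Four classes and part of a fifth are then settled by quoting earlier cases of the conjecture, and the others by computation.

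Our proof uses none of these results. Apart from basic algebra it needs only the Nullstellensatz and the Newton--Puiseux theorem. It has two steps. The generalized eigenspaces of $\phi$ grade $K[x,y]$, and $\IM\delta$ consists of the polynomials whose component for the eigenvalue $1$ lies in a certain homogeneous ideal (Theorem~\ref{image}). Every subspace of this form is a Mathieu subspace (Theorem~\ref{graded}).

The two steps extend Corollary 3.3 and Theorem 3.6 of~\cite{JDT}, which concern one of the seven classes. A similar splitting of the image is used for a linear map in~\cite[Section 4]{TDJ}. Each step rests on one lemma, whose method is known and is credited where it appears. What we add is the observation that these two lemmas handle all $\phi$ at once, invertible or not.

Section 2 determines the image, Section 3 proves the Mathieu property, and Section 4 deduces Theorem~\ref{main}. In Sections 2 and 3 the field $K$ is algebraically closed and $A=K[x,y]$.

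\section{The image of a locally finite $\mathcal{E}$-derivation of $K[x,y]$}

By a \emph{grading} of $A$ we mean a decomposition into subspaces
\[
A=\bigoplus_{\lambda\in K}A_\lambda,\qquad 1\in A_1,\qquad A_\lambda A_\mu\subseteq A_{\lambda\mu}.
\]
The indices multiply, so $A_1$ is a subalgebra and $A_0$ is an ideal. We write $a_\lambda$ for the component of $a$ in $A_\lambda$. An ideal is homogeneous if it contains the components of its elements.

\begin{theorem}\label{image}
Let $\delta$ be a locally finite $\mathcal{E}$-derivation of $A$. Then there are a grading of $A$ and a homogeneous ideal $I$ such that
\[
\IM\delta=\{a\in A\mid a_1\in I\}.
\]
\end{theorem}

We need a known fact about locally nilpotent derivations. Part (2) below follows at once from Rentschler's theorem~\cite{Ren}. We prove it directly by the familiar device of dividing a local slice by prime factors (compare~\cite{CML}).

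\begin{lemma}\label{lnd}
Let $D$ be a nonzero locally nilpotent $K$-derivation of a $K$-domain $B$.
\begin{enumerate}
\item If $\trdeg_KB\le1$, then $\ker D=K$ and $D(B)=B$.
\item If $B=K[x,y]$, then $D(B)$ is an ideal of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s\in B$ such that $c=Ds\neq0$ and $Dc=0$. If $c\in K$, then $D(B)=B$, because after scaling $s$ so that $c=1$ we have
\[
b=D\Big(\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,s^{k+1}D^kb\Big)\quad\text{for all }b\in B.
\]

(1) The element $s$ is transcendental over $\ker D$, since applying $D$ to a relation $Q(s)=0$ of least degree would give $Q'(s)c=0$. So $\ker D$ is algebraic over $K$, and hence equals $K$. In particular $c\in K$.

(2) We use induction on $\deg c$, over all pairs $(D,s)$ as above. We may assume that $c$ has an irreducible factor $p$. The homomorphism $\exp(tD)\colon B\to B[t]$ fixes $c$, so the image of $p$ has degree $0$ in $t$; that is, $Dp=0$. Hence $D(c/p)=0$, and $D$ induces a locally nilpotent derivation $\bar D$ of the domain $B/pB$, which has transcendence degree $1$.

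If $\bar D=0$, then $D=pE$ for a derivation $E$, which is locally nilpotent because $D^n=p^nE^n$. Since $Es=c/p$, induction shows that $E(B)$ is an ideal, and so is $D(B)=pE(B)$. If $\bar D\ne0$, then (1) and $\bar D\bar s=0$ give $s=\alpha+ps'$ with $\alpha\in K$ and $s'\in B$. Then $Ds'=c/p$, and induction applies to $(D,s')$.
\end{proof}

The rest is the Jordan decomposition of $\phi$ and the standard logarithm of its unipotent part. The equality $\IM(\id-e^D)=\IM D$ used below appears in~\cite{Zidem}.

\begin{proof}[Proof of Theorem~\ref{image}]
Let $\phi=\id-\delta$ and $A_\lambda=\bigcup_n\ker(\phi-\lambda)^n$. Local finiteness gives $A=\bigoplus_\lambda A_\lambda$. On $A_\lambda\otimes A_\mu$ the operator
\[
\phi\otimes\phi-\lambda\mu=(\phi-\lambda)\otimes\phi+\lambda\,\id\otimes(\phi-\mu)
\]
is a sum of commuting locally nilpotent operators, so it is locally nilpotent. Since $\phi$ is multiplicative, it follows that $A_\lambda A_\mu\subseteq A_{\lambda\mu}$, and we have a grading.

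Put $B=\bigoplus_{\lambda\ne0}A_\lambda$. This is a subalgebra isomorphic to $A/A_0$, so either $B=A$ or $\trdeg_KB\le1$. Let $u$ be the algebra endomorphism of $B$ that equals $\lambda^{-1}\phi$ on $A_\lambda$. Then $u-\id$ is locally nilpotent, so $D=\log u$ is defined, is locally nilpotent, and preserves each $A_\lambda$ with $\lambda\neq0$. It is a derivation: as $e^{nD}=u^n$, the identity $e^{nD}(ab)=e^{nD}(a)\,e^{nD}(b)$ holds for all $n\ge0$, both sides are polynomials in $n$, and their linear terms give the Leibniz rule. By Lemma~\ref{lnd} (or trivially, if $D=0$), $D(B)$ is an ideal of $B$. Therefore $I=A_0\oplus D(B)$ is a homogeneous ideal of $A$, and $I\cap A_1=D(A_1)$.

For $\lambda\ne1$, the map $\delta=(1-\lambda)-(\phi-\lambda)$ is bijective on $A_\lambda$. On $A_1$ we have
\[
\delta=\id-e^D=-D\,\big(\id+D/2!+D^2/3!+\cdots\big),
\]
and the last factor is bijective. Hence $\delta(A_1)=D(A_1)=I\cap A_1$, and the formula follows.
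\end{proof}

\section{Mathieu subspaces defined by a grading}

We first prove a lemma on Laurent polynomials, and then apply it at the zeros of the ideal $I$. Write $\CT$ for the constant term with respect to $z$. Call $F\in K[z,z^{-1}]$ \emph{one-sided} if it lies in $zK[z]$ or in $z^{-1}K[z^{-1}]$.

For $r=1$ the lemma is the one-variable theorem of Duistermaat and van der Kallen~\cite{DK}. Treating it algebraically through Puiseux roots is Monsky's technique (see~\cite{ESch}), and \eqref{factor} is the formal Wiener--Hopf factorization familiar from lattice paths~\cite{Ges}. We also recall, without a reference, a proof for $r=1$ that uses a product of these roots as we do and ends with Galois conjugation instead of integrality. We use the Newton--Puiseux theorem in this form: every nonconstant polynomial over $K((t))$ splits over $K((\tau))$, where $\tau$ is a suitable root of $t$.

\begin{lemma}\label{laurent}
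Let $F_1,\dots,F_r\in K[z,z^{-1}]$ satisfy $\sum_j\CT(F_j^m)=0$ for all $m\ge1$. Then every $F_j$ is one-sided.
\end{lemma}

\begin{proof}
For $F\in K[z,z^{-1}]$ put
\[
c_F=\exp\big(\CT\log(1-tF)\big)=\exp\Big(-\sum_{m\ge1}\CT(F^m)\frac{t^m}{m}\Big)\in K[[t]].
\]
The hypothesis says that $\prod_jc_{F_j}=1$, and clearly $c_F=1$ for one-sided $F$. Let $R\subset K(t)$ be the ring of rational functions without a pole at $t=\infty$. We claim that \emph{if $F$ is not one-sided, then $t/c_F$ is integral over $R$}. Granting this, let $n$ be the number of $j$ for which $F_j$ is not one-sided. Multiplying over these $j$ shows that $t^n$ is integral over $R$. As $R$ is integrally closed in $K(t)$, we get $n=0$.

To prove the claim, write $F=a_{-p}z^{-p}+\dots+a_qz^q$ with $p,q\ge0$ and $a_{-p}a_q\ne0$. If $p=0$ or $q=0$, then $a_0\ne0$ and $c_F=1-a_0t$, so $t/c_F\in R$.

Now let $p,q>0$, and split
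\[
z^p(F-t^{-1})=a_q\prod_\rho(z-\rho)
\]
over $K((\tau))$. The left side has coefficients in $R$ and constant term $a_{-p}\in K^*$, so every $\rho^{-1}$ is integral over $R$. No $\rho$ has order $0$ in $\tau$, because $F(\rho)=t^{-1}$ has negative order. Hence, for some integer $k$,
\begin{equation}\label{factor}
1-tF=cz^k\prod_{\ord\rho>0}\Big(1-\frac\rho z\Big)\prod_{\ord\rho<0}\Big(1-\frac z\rho\Big),
\qquad c=-ta_q\prod_{\ord\rho<0}(-\rho).
\end{equation}
The left side and the factors $1-\rho/z$ and $1-z/\rho$ shown here lie in the multiplicative group $1+\tau K[z,z^{-1}][[\tau]]$. So $cz^k$ lies in it too, and $k=0$. Take logarithms in \eqref{factor}. The first product contributes only negative powers of $z$, and the second only positive powers. Thus $\CT\log(1-tF)=\log c$, that is, $c_F=c$. Consequently $t/c_F=\pm a_q^{-1}\prod_{\ord\rho<0}\rho^{-1}$ is integral over $R$.
\end{proof}

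In the next proof we average over roots of unity, as in the power sum argument for endomorphisms with $\phi^i=\phi^j$ in~\cite[Section 1]{EZ}.

\begin{theorem}\label{graded}
For every grading of $A$ and every homogeneous ideal $I$, the subspace $M=\{a\in A\mid a_1\in I\}$ is a Mathieu subspace of $A$.
\end{theorem}

\begin{proof}
We may assume that $I\ne A$. Let $f^m\in M$ for all $m\ge1$. Since $A_0$ is an ideal contained in $M$, we may replace $f$ by $f-f_0$. Then the finite set $S=\{\lambda\mid f_\lambda\ne0\}$ generates a subgroup $G$ of $K^*$. For $g\in A$ we have $(gf^m)_1=\sum_{\nu\in G}g_{1/\nu}(f^m)_\nu$, and $g$ has only finitely many nonzero components. So it suffices to fix $\nu\in G$ and show that
\begin{equation}\label{goal}
(f^m)_\nu\in I\quad\text{for all large }m.
\end{equation}

\emph{Case 1: $A_1=K$.} The ideal generated by $A_\nu$ is generated by finitely many $v_i\in A_\nu$. Taking $\nu$-components gives $A_\nu=\sum_iA_1v_i=\sum_iKv_i$, so the polynomials in $A_\nu$ have bounded degree. On the other hand $f_1\in I\cap K=0$, so every $f_\lambda$ with $\lambda\in S$ is nonconstant. A product of $m$ of these has degree at least $m$, and so for large $m$ it does not lie in $A_\nu$. Thus $(f^m)_\nu=0$ for large $m$.

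\emph{Case 2: $A_1$ contains a nonconstant polynomial $w$.} If some $\lambda,\mu\in S$ were multiplicatively independent, the subspaces $K[w]f_\lambda^if_\mu^j$ would lie in distinct summands of the grading. Then $w,f_\lambda,f_\mu$ would be algebraically independent, which is impossible in $K[x,y]$. So $G$ has rank at most $1$. Its torsion subgroup $T$ is the group of $r$th roots of unity for some $r\geq1$, and $G\cong T\times\mathbb{Z}$ or $G=T$. Let $\omega\colon G\to T$ and $d\colon G\to\mathbb{Z}$ be the projections, with $d=0$ if $G=T$. Write
\[
f=\sum_kh_k,\qquad h_k=\sum_{d(\lambda)=k}f_\lambda,
\]
where $k$ runs over the finite set $d(S)\cup\{0\}$.

Let $P\in K^2$ be a zero of $I$. For $j=1,\dots,r$, the formula
\[
\theta_j(a)=\sum_{\lambda\in G}a_\lambda(P)\,\omega(\lambda)^jz^{d(\lambda)}
\]
defines an algebra homomorphism $\bigoplus_{\lambda\in G}A_\lambda\to K[z,z^{-1}]$. Summing over $j$ removes the terms with $\omega(\lambda)\ne1$, so $\sum_j\CT\theta_j(a)=r\,a_1(P)$. For $a=f^m$ this is $0$. By Lemma~\ref{laurent}, $\theta_r(f)=\sum_kh_k(P)z^k$ is one-sided, so $h_k(P)h_l(P)=0$ whenever $k\le0\le l$. As $P$ was arbitrary, the Nullstellensatz gives an $N$ such that
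\begin{equation}\label{nil}
(h_kh_l)^N\in I\quad\text{whenever }k\le0\le l.
\end{equation}

Expand $f^m$ into monomials $\prod_kh_k^{e_k}$ with $\sum_ke_k=m$. Such a monomial can have a nonzero $\nu$-component only if
\begin{equation}\label{weight}
\sum_{k>0}ke_k-\sum_{k<0}|k|e_k=d(\nu).
\end{equation}
Suppose that a monomial satisfies \eqref{weight} and lies outside $I$. By \eqref{nil} we have $e_0<2N$, and either $e_k<N$ for all $k>0$ or $e_k<N$ for all $k<0$. So one of the two sums in \eqref{weight} is bounded independently of $m$, and hence so is the other. This bounds $m$. For larger $m$, all monomials satisfying \eqref{weight} lie in $I$. Since $I$ is homogeneous, \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\bar K$ be an algebraic closure of $K$. The $\bar K$-linear extension of $\delta$ is a locally finite $\mathcal{E}$-derivation of $\bar K[x,y]$ with image $\bar K\otimes_K\IM\delta$. By Theorems~\ref{image} and~\ref{graded}, this image is a Mathieu subspace. We descend as in~\cite[Lemma 2.5]{EWZ}. If $f,g\in K[x,y]$ and $f^m\in\IM\delta$ for all $m\ge1$, then for all large $m$
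\[
gf^m\in(\bar K\otimes_K\IM\delta)\cap K[x,y]=\IM\delta.\qedhere
\]
\end{proof}

We end with two remarks. First, the argument also gives the theorem for a locally finite derivation $\Delta$ of $A=K[x,y]$~\cite[Theorem 3.1]{EWZ}. Again we may take $K=\bar K$. The generalized eigenspaces $A^{(\alpha)}$ of $\Delta$ satisfy $A^{(\alpha)}A^{(\beta)}\subseteq A^{(\alpha+\beta)}$, and the map $D$ equal to $\Delta-\alpha$ on $A^{(\alpha)}$ is a locally nilpotent derivation. So $D(A)$ is a homogeneous ideal by Lemma~\ref{lnd}, and $\IM\Delta$ consists of the polynomials whose component in $A^{(0)}$ lies in $D(A)$. As $A$ is generated by the components of $x$ and $y$, the eigenvalues generate a finitely generated subgroup of $(K,+)$. This group is free abelian, so it embeds in $\mathbb{Q}^*\subseteq K^*$, and Theorem~\ref{graded} applies after reindexing.

Second, any proof of Theorem~\ref{main} must contain something like Lemma~\ref{laurent}. Take $\phi(x)=2x$ and $\phi(y)=y/2$. For a Laurent polynomial $F$, a polynomial of the form $(xy)^nF(x/y)$ lies in $\IM\delta$ exactly when $\CT F=0$. So this one case of Theorem~\ref{main} already shows that $\ker\CT$ is a Mathieu subspace of $K[z,z^{-1}]$, which is the Mathieu form of the one-variable theorem of~\cite{DK}.

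\end{document}
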